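\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,mathrsfs,indentfirst}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\def\proof{\noindent{\it Proof.~~}}
\def\qed{\hfill$\Box$\medskip}
\def\PP{\mathbf{P}}
\def\RR{\mathbb{R}}

\begin{document}

\noindent{\LARGE\bf A short proof of the ergodicity criterion}

\noindent{\LARGE\bf for branching processes with immigration}

\noindent{\LARGE\bf in L\'evy random environments}

\bigskip
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\textit{Abstract.} A theorem of He, Li and Xu states that a subcritical
continuous-state branching process with immigration in a L\'evy random
environment is ergodic exactly when its immigration measure has a logarithmic
moment. We give a short proof of it. Once the equation for the cumulant is
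written in multiplicative form, dropping the nonlinear term gives an
exponential upper bound, and substituting this bound back gives an exponential
lower bound. The two bounds prove the two halves of the theorem. The cumulant
semigroup and the Laplace transform of the process are derived directly. The
same equation also yields Grey's criterion for extinction and the strong Feller
property.

\section{Introduction}

Continuous-state branching processes with immigration (CBI-processes) go back
to Kawazu and Watanabe (1971). Those considered here are described by a
branching mechanism $\phi$ and an immigration mechanism $\psi$ of the form
\[
\phi(z)=bz+cz^2+\int_0^\infty(e^{-uz}-1+uz)\,m(du),\qquad
\psi(z)=hz+\int_0^\infty(1-e^{-uz})\,n(du),
\]
where $b\in\RR$, $c\ge0$, $h\ge0$, and the measures $(u\wedge u^2)m(du)$ and
$(1\wedge u)n(du)$ on $(0,\infty)$ are finite. For $b>0$, the CBI-process has a
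limit distribution if and only if
\begin{equation}\label{logmom}
\int_1^\infty\log u\;n(du)<\infty;
\end{equation}
see Pinsky (1972) and Li (2011, Theorem~3.20 and Corollary~3.21).

CBI-processes in a general L\'evy random environment (CBIRE-processes) were
constructed independently by He et al.\ (2018) and Palau and Pardo (2018),
following work of B\"oinghoff and Hutzenthaler (2012) and Bansaye et al.\
(2013). Let $\xi$ be a real L\'evy process with $\xi(0)=0$. Let $L$ be the
stochastic logarithm of $e^\xi$, that is, the L\'evy process with $L(0)=0$ and
$de^{\xi(t)}=e^{\xi(t-)}dL(t)$. Let $W$ be a Brownian motion, $M$ a Poisson
random measure on $(0,\infty)^3$ with intensity $ds\,m(dz)\,du$, and $\eta$ a
subordinator with Laplace exponent $\psi$. The four noises $\xi,W,M,\eta$ are
independent. The CBIRE-process is the unique nonnegative strong solution of
\begin{align}\label{sde}
Y(t)={}&Y(0)-b\int_0^tY(s)\,ds+\int_0^t\sqrt{2cY(s)}\,dW(s)+\eta(t)\notag\\
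&+\int_0^t\int_0^\infty\int_0^{Y(s-)}z\,\tilde M(ds,dz,du)
+\int_0^tY(s-)\,dL(s).
\end{align}
That this equation defines a process is known from the papers just cited, which
build on Dawson and Li (2012). It is the only fact about branching processes
that we take from the literature. We write $\PP$ for both probability and
expectation, and we follow the numbering of the arXiv version of He et al.\
(2018).

Our subject is Theorem~5.6 of that paper: if $\xi(1)$ has mean $a_1<b$, then
\eqref{logmom} is still necessary and sufficient for ergodicity. The proof given
there takes the cumulant semigroup from the theory of superprocesses. It then
uses the value of the cumulant as a new time variable. This leads to a double
integral in which the environment is evaluated at the random inverse of the
cumulant, and the integrand has to be controlled as both variables tend to
infinity. Rates of convergence were later obtained under further assumptions by
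Friesen et al.\ (2019). Two-type models were treated by Qin and Zheng (2020)
and Chen et al.\ (2022).

The proof below needs no random time change, no asymptotics of $\phi$ and no
superprocesses. Its one estimate, Proposition~\ref{key}, uses only that
$\phi(z)/z-b$ is nonnegative and nondecreasing. The ingredients have
precedents. In a constant environment, exponential bounds on the cumulant are a
standard route to \eqref{logmom}; see Li (2011, Corollary~9.53) and Horton et
al.\ (2024). Bounding a cumulant from below by inserting its linear upper bound
into $\phi(z)/z-b$ is a device from the study of survival in favourable
environments; see Palau and Pardo (2018) and Bansaye et al.\ (2013, 2021). The
martingale in Section~3 is the one used by Bansaye et al.\ (2013), He et al.\
(2018) and Palau and Pardo (2018). What we add is the observation that the
crudest form of that device, applied backwards in time, settles the ergodicity
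problem path by path.

In Section~2 we construct the cumulant semigroup and prove the estimate. In
Section~3 we compute the transition probabilities. Section~4 recovers the other
criterion of He et al.\ (2018), their Theorem~4.1 on extinction, together with
the strong Feller property. The ergodicity theorem is proved in Section~5,
which does not depend on Section~4.

\section{Cumulant semigroups in multiplicative form}

Put $\phi_0(z)=\phi(z)-bz$. This function is nonnegative, convex and
continuously differentiable on $[0,\infty)$, and $\phi_0(0)=0$. Hence
\[
g(z):=\phi_0(z)/z,\qquad z>0,
\]
is nonnegative and nondecreasing. Throughout this section $k$ is a fixed
c\`adl\`ag function on $\RR$ with $k(0)=0$.

\begin{proposition}\label{exist}
For $t\in\RR$ and $\lambda>0$, the equation
\begin{equation}\label{mult}
v_{r,t}(\lambda)=\lambda\exp\bigg\{k(t)-k(r)
-\int_r^tg(v_{s,t}(\lambda))\,ds\bigg\},\qquad r\le t,
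\end{equation}
has exactly one strictly positive solution $r\mapsto v_{r,t}(\lambda)$. The
value $v_{r,t}(\lambda)$ increases with $\lambda$ and is a measurable function
of the increments of $k$ on $[r,t]$.
\end{proposition}

\proof Set $u(r)=e^{k(r)}v_{r,t}(\lambda)$. Taking logarithms, we see that
\eqref{mult} holds if and only if $u$ is strictly positive, locally absolutely
continuous and satisfies
\begin{equation}\label{ode}
u'(r)=e^{k(r)}\phi_0(e^{-k(r)}u(r))\quad\mbox{a.e.},\qquad
u(t)=\lambda e^{k(t)}.
\end{equation}
On bounded sets of $(r,u)$ the right-hand side is bounded and Lipschitz in $u$.
So Picard iteration gives a unique solution to the left of $t$, depending
measurably on $k$, for as long as the solution stays away from $0$ and
$\infty$. By \eqref{mult} we have $u\le u(t)$. Hence $g(e^{-k}u)$ is bounded on
bounded intervals, and by \eqref{mult} again $u$ is bounded away from $0$ on
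them. The solution therefore exists for all $r\le t$. By uniqueness, solutions
with different values of $\lambda$ do not cross. Finally, only increments of
$k$ appear in \eqref{mult}. \qed

When $k(t)=\xi(t)-bt$, equation \eqref{ode} says that
$r\mapsto e^{\xi(r)}v_{r,t}(\lambda)$ has derivative
$e^{\xi(r)}\phi(v_{r,t}(\lambda))$. So \eqref{mult} is equivalent to
\[
v_{r,t}(\lambda)=e^{\xi(t)-\xi(r)}\lambda
-\int_r^te^{\xi(s)-\xi(r)}\phi(v_{s,t}(\lambda))\,ds,
\]
and $v_{r,t}$ is the cumulant semigroup denoted by $v^\xi_{r,t}$ in He et al.\
(2018).

\begin{proposition}\label{key}
Let $C,p,q>0$ be such that $C^{-1}e^{-qt}\le e^{-k(-t)}\le Ce^{-pt}$ for all
$t\ge0$. Then
\begin{equation}\label{bounds}
C^{-1}\lambda\,e^{-[q+g(C\lambda)]t}\le v_{-t,0}(\lambda)\le C\lambda\,e^{-pt},
\qquad t\ge0,\ \lambda>0.
\end{equation}
\end{proposition}

\proof Since $g\ge0$, equation \eqref{mult} gives
$v_{-t,0}(\lambda)\le\lambda e^{-k(-t)}\le C\lambda e^{-pt}$. In particular
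$v_{s,0}(\lambda)\le C\lambda$ for all $s\le0$. Since $g$ is nondecreasing,
\eqref{mult} now gives
$v_{-t,0}(\lambda)\ge\lambda e^{-k(-t)-g(C\lambda)t}$. \qed

\section{Transition probabilities}

We work with a filtration $(\mathscr F_t)$ satisfying the usual hypotheses. The
noises and $Y$ are adapted to it, and the increments of the noises after time
$t$ are jointly independent of $\mathscr F_t$. Let $(\mathscr G_t)$ be the usual
augmentation of $\mathscr F_t\vee\sigma(\xi(s):s\ge0)$. Using an independent
copy for negative times, extend $\xi$ to a c\`adl\`ag process on $\RR$ with
stationary independent increments. From now on, $v_{r,t}(\lambda)$ is defined by
\eqref{mult} with
\[
k(t)=\xi(t)-bt,\qquad t\in\RR.
\]

\begin{theorem}\label{laplace}
For $\lambda>0$ and $t\ge r\ge0$,
\begin{equation}\label{quenched}
\PP[e^{-\lambda Y(t)}|\mathscr G_r]
=\exp\bigg\{-Y(r)v_{r,t}(\lambda)-\int_r^t\psi(v_{s,t}(\lambda))\,ds\bigg\}.
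\end{equation}
Moreover, $Y$ is a Markov process whose transition semigroup
$(\bar Q_t)_{t\ge0}$ satisfies
\begin{equation}\label{annealed}
\int_{[0,\infty)}e^{-\lambda y}\bar Q_t(x,dy)
=\PP\bigg[\exp\bigg\{-xv_{-t,0}(\lambda)
-\int_{-t}^0\psi(v_{s,0}(\lambda))\,ds\bigg\}\bigg].
\end{equation}
\end{theorem}

\proof Let $R$ be the sum of the three terms in \eqref{sde} that involve $W$,
$\tilde M$ and $\eta$. Then
\[
dY(t)=Y(t-)(dL(t)-b\,dt)+dR(t),\qquad de^{k(t)}=e^{k(t-)}(dL(t)-b\,dt).
\]
As $L$ is independent of $(W,M,\eta)$, the processes $R$ and $L$ have no common
jumps and their continuous martingale parts are orthogonal. Thus $[R,L]=0$. Put
$Z(t)=Y(0)+\int_0^te^{-k(s-)}dR(s)$. Integration by parts shows that $e^kZ$
solves the same linear equation as $Y$, so $Y=e^kZ$.

The increments of $(W,M,\eta)$ after time $r$ are independent of
$\mathscr G_r$. So these noises keep their characteristics in the filtration
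$(\mathscr G_r)$, and the stochastic integrals defining $R$ and $Z$ are
unchanged. Fix $t$ and $\lambda$, and write $v(r)=v_{r,t}(\lambda)$ and $u=e^kv$
on $[0,t]$. Both functions are $\mathscr G_0$-measurable and have bounded
paths. Since $Yv=Zu$, equation \eqref{ode} gives
\[
d(Yv)(r)=Y(r)\phi_0(v(r))\,dr+v(r-)\,dR(r).
\]
Let $H(r)$ be the right-hand side of \eqref{quenched}. By It\^o's formula, $H$
is the sum of a $(\mathscr G_r)$-local martingale and a drift with density
\begin{align*}
H\bigg[&-Y\phi_0(v)+cYv^2+Y\int_0^\infty(e^{-zv}-1+zv)\,m(dz)\\
&+\psi(v)-hv-\int_0^\infty(1-e^{-zv})\,n(dz)\bigg]=0.
\end{align*}
Being bounded, $H$ is a martingale. Since $H(t)=e^{-\lambda Y(t)}$, this proves
\eqref{quenched}.

The function $v$ on $[r,t]$ is determined by the increments of $\xi$ on $[r,t]$.
These are independent of $\mathscr F_r$ and, after a shift of time, have the
same law as the increments on $[r-t,0]$. Conditioning \eqref{quenched} on
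$\mathscr F_r$ therefore gives the Markov property and \eqref{annealed}. \qed

\section{Extinction probabilities}

Let $X$ denote the solution of \eqref{sde} with $\eta=0$ and $X(0)=x>0$, and let
$\bar v_{0,t}=\lim_{\lambda\to\infty}v_{0,t}(\lambda)$. Letting
$\lambda\to\infty$ in \eqref{quenched}, we get
\begin{equation}\label{ext}
\PP(X(t)=0\,|\,\xi)=e^{-x\bar v_{0,t}}.
\end{equation}
The condition of Grey (1974) requires that $\phi(z)>0$ for large $z$ and
$\int^\infty\phi(z)^{-1}dz<\infty$. To relate it to \eqref{ext}, we compare
$v_{r,t}(\lambda)$ with the solution $w_{r,t}(\lambda)$ of \eqref{mult} for
$k\equiv0$.

\begin{proposition}\label{compare}
For $t>0$ and $\lambda>0$,
\[
\inf_{0\le s\le t}k(s)\le\log\frac{v_{0,t}(\lambda)}{w_{0,t}(\lambda)}
\le\sup_{0\le s\le t}k(s).
\]
\end{proposition}

\proof Let $S$ be the supremum. By \eqref{mult},
\[
D(r):=k(r)+\log\frac{v_{r,t}(\lambda)}{w_{r,t}(\lambda)}
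=k(t)-\int_r^t[g(v_{s,t}(\lambda))-g(w_{s,t}(\lambda))]\,ds.
\]
So $D$ is continuous and $D(t)\le S$. On a subinterval of $[0,t]$ where $D>S$ we
have $v_{s,t}(\lambda)>w_{s,t}(\lambda)$, so $D$ is nondecreasing there. Hence
$D(0)>S$ would force $D(t)>S$, and we conclude that $D(0)\le S$. Reversing the
inequalities gives the lower bound. \qed

\begin{theorem}\label{grey}
If Grey's condition holds, then for every $t>0$ we have $\bar v_{0,t}<\infty$ in
every environment, and $\PP(X(t)=0)>0$. If it fails, then for every $t>0$ we
have $\bar v_{0,t}=\infty$ in every environment, and $\PP(X(t)=0)=0$.
\end{theorem}

\proof By \eqref{ext} and Proposition~\ref{compare}, it suffices to show that
$w_{0,t}(\lambda)$ is bounded in $\lambda$ exactly when Grey's condition holds.
If $\phi_0\equiv0$, then $w_{0,t}(\lambda)=\lambda$ and the condition fails.
Otherwise $\phi_0>0$ on $(0,\infty)$, and \eqref{ode} gives
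$\int_{w_{0,t}(\lambda)}^\lambda\phi_0(z)^{-1}dz=t$. So $w_{0,t}(\lambda)$ is
bounded if and only if $\int_1^\infty\phi_0(z)^{-1}dz<\infty$. This is
equivalent to Grey's condition, because either one forces $g(z)\to\infty$, and
then $\phi(z)/\phi_0(z)\to1$ as $z\to\infty$. \qed

The next result follows by the coupling idea of Li and Ma (2015) and He et al.\
(2018), which we express as a convolution.

\begin{corollary}
If Grey's condition holds, then $\bar Q_t$ is strong Feller for each $t>0$.
\end{corollary}

\proof Let $y>x\ge0$ and condition on $\xi$. By \eqref{quenched}, the law of
$Y(t)$ started from $y$ is the convolution of its law started from $x$ with the
law of $X(t)$ started from $y-x$. For a bounded Borel function $f$, it follows
from \eqref{ext} that
\[
|\bar Q_tf(y)-\bar Q_tf(x)|\le2\|f\|_\infty\,\PP[1-e^{-(y-x)\bar v_{0,t}}].
\]
Since $\bar v_{0,t}<\infty$, the bound vanishes as $y-x\to0$. \qed

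\section{Ergodicity of CBIRE-processes}

\begin{theorem}\label{main}
Let $\xi(1)$ have finite mean $a_1<b$. If \eqref{logmom} holds, then for every
$x\ge0$ the measures $\bar Q_t(x,\cdot)$ converge weakly, as $t\to\infty$, to
the probability measure $\mu$ on $[0,\infty)$ given by
\begin{equation}\label{limit}
\int_{[0,\infty)}e^{-\lambda y}\mu(dy)
=\PP\bigg[\exp\bigg\{-\int_{-\infty}^0\psi(v_{s,0}(\lambda))\,ds\bigg\}\bigg],
\qquad\lambda>0.
\end{equation}
If \eqref{logmom} fails, then $\bar Q_t(x,[0,A])\to0$ for all $x,A\ge0$. Thus
\eqref{logmom} is necessary and sufficient for ergodicity.
\end{theorem}

\proof Put
\[
I(\lambda)=\int_0^\infty\psi(v_{-t,0}(\lambda))\,dt,\qquad
\Psi(z)=\int_0^\infty\psi(ze^{-t})\,dt=\int_0^z\frac{\psi(y)}{y}\,dy.
\]
We have $(1\wedge y)/2\le1-e^{-y}\le1\wedge y$ and
$\int_0^1(1\wedge uy)y^{-1}dy=(1\wedge u)+\log^+u$. So by Tonelli's theorem,
\eqref{logmom} is equivalent to $\Psi(1)<\infty$. Hence $\Psi(0+)=0$ if
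\eqref{logmom} holds, and $\Psi\equiv\infty$ on $(0,\infty)$ if it fails.

Fix $0<p<b-a_1<q$. By the strong law of large numbers, $k(-t)/t\to b-a_1$ a.s.\
as $t\to\infty$. Since $k$ is locally bounded, the hypothesis of
Proposition~\ref{key} holds a.s.\ with a finite random $C$, which does not depend
on $\lambda$. Applying the nondecreasing function $\psi$ to \eqref{bounds} and
integrating in $t$, we obtain
\begin{equation}\label{sandwich}
\frac{\Psi(\lambda/C)}{q+g(C\lambda)}\le I(\lambda)\le\frac{\Psi(C\lambda)}{p},
\qquad\lambda>0.
\end{equation}
Also $v_{-t,0}(\lambda)\to0$ a.s.\ by \eqref{bounds}. So \eqref{annealed} and
bounded convergence give
\begin{equation}\label{conv}
\lim_{t\to\infty}\int_{[0,\infty)}e^{-\lambda y}\bar Q_t(x,dy)
=\PP[e^{-I(\lambda)}],\qquad x\ge0,\ \lambda>0.
\end{equation}
If \eqref{logmom} holds, the upper bound in \eqref{sandwich} shows that
$\PP[e^{-I(\lambda)}]\to1$ as $\lambda\to0$. The continuity theorem for Laplace
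transforms then gives weak convergence to a probability measure satisfying
\eqref{limit}. If \eqref{logmom} fails, the lower bound shows that $I(1)=\infty$
a.s., so
$\bar Q_t(x,[0,A])\le e^A\int e^{-y}\bar Q_t(x,dy)\to0$. \qed

The choice $\psi=\phi_0'$, that is, $h=2c$ and $n(du)=u\,m(du)$, gives the
criterion $\int_1^\infty u\log u\;m(du)<\infty$ of Corollary~5.7 in He et al.\
(2018).

\begin{remark}\rm
One may ask whether $a_1=-\infty$ can be allowed. The sufficiency of
\eqref{logmom} and formula \eqref{conv} use only the upper bounds, so they remain
valid, with any $p>0$. Necessity is then false, so the mean in the criterion has
to be understood as finite. To see this, take $b=h=0$, let $-\xi$ be the
subordinator with Laplace exponent $\sqrt\theta$, and let
$n(du)=1_{\{u>e\}}u^{-1}(\log u)^{-2}du$. Then \eqref{logmom} fails. For $y\ge0$
we have $\psi(e^{-y})\le e^{-y/2}+n(e^{y/2},\infty)\le5/(1+y)$, and so
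\[
\PP\bigg[\int_0^\infty\psi(e^{-k(-t)})\,dt\bigg]
\le5\int_0^\infty dt\int_0^\infty e^{-\theta-t\sqrt\theta}\,d\theta=5\sqrt\pi.
\]
Since $v_{-t,0}(\lambda)\le\lambda e^{-k(-t)}$, dominated convergence gives
$I(0+)=0$ a.s. By \eqref{conv}, the process is ergodic.
\end{remark}

\section*{References}

\begin{list}{}{\setlength{\leftmargin}{1.5em}\setlength{\itemindent}{-1.5em}
\setlength{\itemsep}{0pt}}\small

\item Bansaye, V., Pardo, J.C. and Smadi, C. (2013): On the extinction of
continuous state branching processes with catastrophes.
\textit{Electron. J. Probab.} \textbf{18}, no.~106.

\item Bansaye, V., Pardo, J.C. and Smadi, C. (2021): Extinction rate of
continuous state branching processes in critical L\'evy environments.
\textit{ESAIM Probab. Stat.} \textbf{25}. arXiv:1903.06058.

\item B\"oinghoff, C. and Hutzenthaler, M. (2012): Branching diffusions in
random environment. \textit{Markov Process. Related Fields} \textbf{18},
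269--310.

\item Chen, S., Fang, R. and Zheng, X. (2022): Wasserstein-type distances of
two-type continuous-state branching processes in L\'evy random environments.
arXiv:2202.05642.

\item Dawson, D.A. and Li, Z. (2012): Stochastic equations, flows and
measure-valued processes. \textit{Ann. Probab.} \textbf{40}, 813--857.

\item Friesen, M., Jin, P., Kremer, J. and R\"udiger, B. (2019): Exponential
ergodicity for stochastic equations of nonnegative processes with jumps.
arXiv:1902.02833.

\item Grey, D.R. (1974): Asymptotic behaviour of continuous time, continuous
state-space branching processes. \textit{J. Appl. Probab.} \textbf{11},
669--677.

\item He, H., Li, Z. and Xu, W. (2018): Continuous-state branching processes in
L\'evy random environments. \textit{J. Theoret. Probab.} \textbf{31},
1952--1974. arXiv:1601.04808.

\item Horton, E., Kyprianou, A.E., Mart\'{\i}n-Ch\'avez, P., Powell, E. and
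Rivero, V. (2024): Stability of (sub)critical non-local spatial branching
processes with and without immigration. arXiv:2407.05472.

\item Kawazu, K. and Watanabe, S. (1971): Branching processes with immigration
and related limit theorems. \textit{Theory Probab. Appl.} \textbf{16}, 36--54.

\item Li, Z. (2011): \textit{Measure-Valued Branching Markov Processes}.
Springer, Heidelberg.

\item Li, Z. and Ma, C. (2015): Asymptotic properties of estimators in a stable
Cox--Ingersoll--Ross model. \textit{Stochastic Process. Appl.} \textbf{125},
3196--3233.

\item Palau, S. and Pardo, J.C. (2018): Branching processes in a L\'evy random
environment. \textit{Acta Appl. Math.} \textbf{153}, 55--79. arXiv:1512.07691.

\item Pinsky, M.A. (1972): Limit theorems for continuous state branching
processes with immigration. \textit{Bull. Amer. Math. Soc.} \textbf{78},
242--244.

\item Qin, Y. and Zheng, X. (2020): Stochastic equations and ergodicity for
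two-type continuous-state branching processes with immigration in L\'evy random
environments. \textit{Math. Methods Appl. Sci.} \textbf{43}.

\end{list}

\end{document}
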